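\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}

\begin{document}
\title{The Sharp H\"ormander Theorem for the Bilinear Hilbert Transform Below $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the bilinear operator with symbol $m(\xi-\eta)$ maps
$L^{p_1}(\R)\times L^{p_2}(\R)$ to $L^p(\R)$ throughout the range $p>2/3$ if $m$
satisfies H\"ormander's condition of order $\sigma>1/2$. This order is sharp, and the
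statement is false for $p$ near $1/2$. We also bound the square-summed short
$q$-variation of bilinear averages for all $q>1$ and $p>2/3$. These results answer two
questions of Becker and Durcik.
\end{abstract}

\maketitle

\section{Introduction}

H\"ormander \cite{Hor} showed that a Fourier multiplier on the line is bounded on $L^p$,
$1<p<\infty$, if it has slightly more than half a derivative in $L^2$ at every scale.
Tomita \cite{Tom} obtained a multilinear version for symbols singular at a point. Symbols
singular along a line require time-frequency analysis. Chen, Hsu, and Lin \cite{CHL}
treated such symbols in the local $L^2$ range, under a Sobolev condition in two variables.

We consider the modulation invariant operators
\[
T_m(f,g)(x)=\iint m(\xi-\eta)\widehat f(\xi)\widehat g(\eta)e(x(\xi+\eta))\,d\xi\,d\eta,
\qquad e(t)=e^{2\pi it},
\]
acting on Schwartz functions. If $m=\widehat K$, then
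$T_m(f,g)(x)=\int f(x-y)g(x+y)K(y)\,dy$, and $K(y)=1/y$ gives the bilinear Hilbert
transform. Lacey and Thiele \cite{LT1,LT2} bounded the latter from
$L^{p_1}\times L^{p_2}$ to $L^p$ for
\begin{equation}\label{range}
1<p_1,p_2\le\infty,\qquad \frac1p=\frac1{p_1}+\frac1{p_2},\qquad \frac23<p<\infty .
\end{equation}
Alves and Grafakos \cite{AG} and Cao, Yang, Yuan, and Zhao \cite{CYYZ} have recently
extended this to all $p>1/2$.

Fix an even $\chi\in C_c^\infty(\R\setminus\{0\})$ equal to $1$ on $[8,9]$, and put
\[
\|m\|_{(\sigma)}=\sup_{t>0}\|m(t\,\cdot)\chi\|_{H^\sigma(\R)}.
\]
Other cutoffs give equivalent norms. Becker and Durcik \cite[Theorem~1.10]{BD} proved that
\begin{equation}\label{hor}
\|T_m(f,g)\|_{p}\le C\|m\|_{(\sigma)}\|f\|_{p_1}\|g\|_{p_2}
\end{equation}
in the range \eqref{range} when $\sigma>\max\{1/2,\,1/p-1/2\}$. This is sharp for
$p\ge1$. For $p<1$ it requires up to a full derivative, and they left open whether the
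threshold $1/p-1/2$ is the right one \cite[Section~1.4]{BD}. We show that H\"ormander's
original condition is enough.

\begin{thm}\label{main}
Let $p_1,p_2,p$ satisfy \eqref{range}. Then \eqref{hor} holds for every $\sigma>1/2$,
and it fails for every $\sigma\le1/2$.
\end{thm}

Unlike the bound for the bilinear Hilbert transform, this theorem does not extend to all
$p>1/2$.

\begin{thm}\label{neg}
Let $1<p_1,p_2<\infty$, $1/p=1/p_1+1/p_2$, and $h=\log(27/4)/\log27$. If \eqref{hor}
holds with some $\sigma\ge0$, then
\[
\sigma\ge\frac{1-h}{p}-\frac h2 .
\]
The right side exceeds $1/2$ when $p<2(1-h)/(1+h)=0.5326\ldots$.
\end{thm}

We do not determine the optimal order for $1/2<p\le2/3$.

The same method applies to the averages
\[
A_t(f,g)(x)=\frac1t\int_0^tf(x-y)g(x+y)\,dy .
\]
Write $V_q(u;I)$ for the supremum of $(\sum_i|u(t_{i+1})-u(t_i)|^q)^{1/q}$ over increasing
sequences in $I$.

\begin{thm}\label{short}
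Let $p_1,p_2,p$ satisfy \eqref{range}. Then, for every $q>1$,
\[
\Big\|\Big(\sum_{j\in\Z}V_q\big(t\mapsto A_t(f,g);[2^j,2^{j+1}]\big)^2\Big)^{1/2}\Big\|_p
\le C\|f\|_{p_1}\|g\|_{p_2}.
\]
The estimate fails for $q=1$.
\end{thm}

After work of Do, Oberlin, and Palsson \cite{DOP} for large $q$, Becker and Durcik
\cite[Theorem~1.8]{BD} proved this under the extra condition $1/q<3/2-1/p$. They left
open whether that condition is necessary \cite[Section~1.2]{BD}. Zeng and Fan \cite{ZF}
reached all $q>2$ with the weaker $\ell^q$ norm in $j$ in place of the $\ell^2$ norm.
Theorem~\ref{short} contains both results.

We first break $T_m$ into shifted pieces, as in \cite{BD}. Choose
$\varphi\in C_c^\infty((8,9))$ with $\sum_{i\in\Z}\varphi(2^{i/10}\zeta)=1$ for $\zeta>0$.
For a Schwartz function $\psi$ with $\operatorname{supp}\widehat\psi\subset[8,9]$ and for
$j,k\in\Z$, set
\[
F_{j,k}(x)=\int\psi(u)f\big(x-2^j(k+u)\big)g\big(x+2^j(k+u)\big)\,du .
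\]
This is the operator with symbol $\widehat\psi(2^j\zeta)e(-2^jk\zeta)$, where
$\zeta=\xi-\eta$.

Let $\sigma>1/2$ and $\|m\|_{(\sigma)}=1$, so that $m$ is bounded. Exchanging $f$ and $g$
reflects the symbol, and \eqref{hor} is invariant under dilations. By dominated convergence
and Fatou's lemma, it therefore suffices to treat the symbols
$\sum_{j\in\cJ}m(\zeta)\varphi(2^j\zeta)$, uniformly over finite sets $\cJ\subset\Z$. Take
$\widehat\psi=1$ on $\operatorname{supp}\varphi$, and expand $m(2^{-j}\zeta)\varphi(\zeta)$
in a Fourier series on $[8,9]$. The operator becomes
\begin{equation}\label{dec}
\sum_{j\in\cJ}\sum_{k\in\Z}\mu_j(k)F_{j,k},\qquad\text{where}\quad
\sum_k(1+|k|)^{2\sigma}|\mu_j(k)|^2\lesssim1 .
\end{equation}

Becker and Durcik estimate sums with one shift $k$ at each scale $j$. The difficulty is to
superpose these sums. For $p<1$ Minkowski's inequality is unavailable, and the
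$p$-triangle inequality costs $1/p-1$ extra derivatives. We select the shifts at random,
independently at each scale, a technique of Zeng and Fan \cite{ZF}. The remaining task is
to control rare shifts that give large values. We do this with a Carleson measure estimate
and a stopping time. Up to logarithms, the problem then reduces to a single-scale
inequality on $\Z$, which follows from Young's inequality.

Section~2 contains the Carleson estimate, and Section~3 the passage to averages over
shifts. Theorems~\ref{main} and~\ref{neg} are proved in Section~4, and
Theorem~\ref{short} in Section~5.

\section{Local estimates for fixed shifts}

Here we freeze one shift at each scale and bound the local $L^2$ energy of the pieces by
local averages of $f$ and $g$. In Sections~2 and~3, $\psi$ is any Schwartz function with
$\operatorname{supp}\widehat\psi\subset[8,9]$, and implicit constants depend only on $\psi$
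and the exponents. For $N\in\{1,2,4,\dots\}$, write
\[
Z_N=\{k\in\Z:N\le|k|<2N\},\qquad L=\log_2(8N).
\]

Assume \eqref{range} with $p\le1$, so that $p_1,p_2<\infty$. Fix $1<r_i<p_i$ with
$1/r=1/r_1+1/r_2<3/2$. For an interval $J$, let
\[
\alpha(J)=\sup_{J'\supset J}\Big(\frac1{|J'|}\int_{J'}|f|^{r_1}\Big)^{1/r_1},\qquad
\beta(J)=\sup_{J'\supset J}\Big(\frac1{|J'|}\int_{J'}|g|^{r_2}\Big)^{1/r_2},
\]
where the suprema run over intervals. Let $M$ be the uncentered maximal operator and
$M_sf=(M|f|^s)^{1/s}$. Then
\begin{equation}\label{alpha}
\alpha(J)\le\inf_JM_{r_1}f,\qquad
\alpha(J')\le\alpha(J)\le\frac{|J'|}{|J|}\alpha(J')\quad\text{for }J\subset J',
\end{equation}
and likewise for $\beta$. For a dyadic interval $I$ of length $2^j$, put
\[
\cE(I,k)=\Big(\frac1{|I|}\int_I|F_{j,k}|^2\Big)^{1/2},\qquad
D(I,k)=\alpha(I-2^jk)\,\beta(I+2^jk).
\]
Given a sequence $(k_j)$ in $Z_N$, we abbreviate $\cE(I)=\cE(I,k_j)$ and $D(I)=D(I,k_j)$.

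\begin{prop}\label{carleson}
For every sequence $(k_j)$ in $Z_N$, every dyadic interval $I_0$, and every $\lambda>0$,
\[
\sum_{I\subset I_0,\ D(I)\le\lambda}\cE(I)^2|I|\lesssim L^8\lambda^2|I_0| .
\]
\end{prop}

We need two estimates from \cite{BD}. Let $I_{j,v}=2^j[v,v+1)$ and
$\omega_{j,\ell}=2^{-j}[\ell/3,\ell/3+1)$. Let $I$ and $\omega$ be intervals with centers
$c_I,c_\omega$ and $|I||\omega|=1$. A function $\phi$ is \emph{adapted} to $I\times\omega$
if $\operatorname{supp}\widehat\phi\subset\omega$ and
\[
\Big|\frac{d^n}{dx^n}\big(e(-c_\omega x)\phi(x)\big)\Big|
\le|I|^{-n-1/2}\Big(1+\frac{|x-c_I|}{|I|}\Big)^{-10},\qquad n=0,1 .
\]

\begin{thm}[Becker--Durcik \cite{BD}]\label{BDthm}
Let $p_1,p_2,p$ be any exponents satisfying \eqref{range}, and let $k_j\in Z_N$.

\textup{(a)} If $\cJ\subset\Z$ is finite and $|c_j|\le1$, then
\[
\Big\|\sum_{j\in\cJ}c_jF_{j,k_j}\Big\|_p\lesssim L^4\|f\|_{p_1}\|g\|_{p_2}.
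\]

\textup{(b)} Let $21\le d\le30$ be an integer. For each $P=(j,v,\ell)$ in a finite subset
of $\Z^3$, let $\phi_P^1,\phi_P^2,\phi_P^3$ be adapted, respectively, to
\[
I_{j,v-k_j}\times\omega_{j,\ell},\qquad I_{j,v+k_j}\times\omega_{j,\ell-d},\qquad
I_{j,v}\times\omega_{j,2\ell-d}.
\]
Then
\[
\Big\|\sum_P2^{-j/2}\langle f,\phi^1_P\rangle\langle g,\phi^2_P\rangle
\overline{\phi^3_P}\Big\|_p\lesssim L^4\|f\|_{p_1}\|g\|_{p_2}.
\]
\end{thm}

Part (a) is a case of \cite[Theorem~1.1]{BD}. Part (b) is the model estimate of
\cite[Section~2.2]{BD}, from which that theorem is deduced. We have summed it over the
residue classes of $j$ modulo $10$ and of $\ell$ modulo $3$.

The freedom to choose the wave packets in (b) lets us replace each piece by its $L^2$
average on dyadic intervals.

\begin{lem}\label{cells}
For $f,g\in L^1\cap L^\infty$ and $k_j\in Z_N$,
\[
\Big\|\Big(\sum_I\cE(I)^2\one_I\Big)^{1/2}\Big\|_r\lesssim L^4\|f\|_{r_1}\|g\|_{r_2}.
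\]
\end{lem}

\begin{proof}
Since $\|F_{j,k}\|_\infty\lesssim2^{-j}\|f\|_2\|g\|_2$, approximation and Fatou's lemma
allow us to take $f,g$ Schwartz. Choose $\theta\in C_c^\infty((0,1))$ with
$\sum_\ell\theta(\xi-\ell/3)=1$. Define
\[
\widehat{f_{j,\ell}}(\xi)=\theta(2^j\xi-\ell/3)\widehat f(\xi),\qquad
f^*_{j,v,\ell}=\sup_{u\in\R}(1+|u|)^{-10}\big|f_{j,\ell}(2^j(v+u))\big|,
\]
and similarly for $g$. Each number in the supremum has the form
$C2^{-j/2}|\langle f,\phi\rangle|$, with a fixed $C$ and with $\phi$ adapted to
$I_{j,v}\times\omega_{j,\ell}$.

In Theorem~\ref{BDthm}(b), take $\phi^1_P,\phi^2_P$ that nearly attain these suprema. Take
$\phi_P^3$ with $|\phi^3_P|\gtrsim2^{-j/2}$ on $I_{j,v}$, and multiply it by a random sign.
Khintchine's inequality and monotone convergence give, for $21\le d\le30$,
\[
\Big\|\Big(\sum_{j,v,\ell}\big(f^*_{j,v-k_j,\ell}\,g^*_{j,v+k_j,\ell-d}\big)^2
\one_{I_{j,v}}\Big)^{1/2}\Big\|_r\lesssim L^4\|f\|_{r_1}\|g\|_{r_2}.
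\]
It is thus enough to show that
\begin{equation}\label{pw}
\cE(I_{j,v},k)^2\lesssim\sum_{d=21}^{30}\sum_\ell
\big(f^*_{j,v-k,\ell}\,g^*_{j,v+k,\ell-d}\big)^2 .
\end{equation}

By dilation we may take $j=0$. The support of $\widehat\psi$ gives
$F_{0,k}=\sum_{d=21}^{30}\sum_\ell G_{\ell,d}$, where
\[
G_{\ell,d}(x)=\int\psi(u)f_{0,\ell}(x-k-u)g_{0,\ell-d}(x+k+u)\,du .
\]
The spectrum of $G_{\ell,d}$ lies in $(2\ell-d)/3+[0,2]$, and
\[
|G_{\ell,d}(x)|\lesssim(1+|x-v|)^{20}f^*_{0,v-k,\ell}\,g^*_{0,v+k,\ell-d}.
\]
Let $w$ be a Schwartz function with compactly supported Fourier transform and $|w|\ge1$ on
$[0,1]$. The spectra of the functions $w(\cdot-v)G_{\ell,d}$ have bounded overlap. By
Plancherel's theorem,
\[
\int_v^{v+1}|F_{0,k}|^2\lesssim\sum_{\ell,d}\|w(\cdot-v)G_{\ell,d}\|_2^2,
\]
and \eqref{pw} follows.
\end{proof}

We also need a bound on one interval that records the decay of the tails.

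\begin{lem}\label{single}
Let $I$ be dyadic and $I^\pm=I\pm k|I|$. Let $|f'|\le|f|$ and $|g'|\le|g|$, and let
$\cE'(I,k)$ be formed with $f',g'$ in place of $f,g$. Then
\[
\cE'(I,k)\lesssim D(I,k)\sum_n(1+|n|)^{-8},
\]
where the sum is over the integers $n$ such that $f'\not\equiv0$ on $3I^--n|I|$ and
$g'\not\equiv0$ on $3I^++n|I|$. In particular, $\cE(I,k)\lesssim D(I,k)$.
\end{lem}

\begin{proof}
We may take $|I|=1$. Split the integral defining $F_{0,k}$ into the parts $u\in[n,n+1)$.
For $x\in I$, the $n$th part is at most a constant times
\[
(1+|n|)^{-10}\big(|f'|\one_{3I^--n}*|g'|\one_{3I^++n}\big)(2x).
\]
Since $1/r_1+1/r_2<3/2$, the inequalities of Young and H\"older bound the $L^2$ norm of
this convolution by a constant times
\[
\|f'\|_{L^{r_1}(3I^--n)}\|g'\|_{L^{r_2}(3I^++n)}\lesssim(1+|n|)^2D(I,k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{carleson}]
Let $\cC$ be a finite family of dyadic intervals with $D(I)\le\lambda$. We claim that, for
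every dyadic $I_0$,
\begin{equation}\label{locr}
\Big\|\Big(\sum_{I\in\cC,\ I\subset I_0}\cE(I)^2\one_I\Big)^{1/2}\Big\|_r
\lesssim L^4\lambda|I_0|^{1/r}.
\end{equation}
The intervals with $|I|>2^{-L}|I_0|$ occupy $L$ scales. By Lemma~\ref{single}, they
contribute $O(L^{1/2}\lambda)$ to the square function at each point.

The other intervals satisfy $I^\pm\subset2I_0$. If there is at least one of them, then
\eqref{alpha} gives $\alpha(4I_0)\beta(4I_0)\le\lambda$. Hence $f_0=f\one_{4I_0}$ and
$g_0=g\one_{4I_0}$ satisfy
\[
\|f_0\|_{r_1}\|g_0\|_{r_2}\lesssim\lambda|I_0|^{1/r},
\]
and Lemma~\ref{cells} handles the pair $(f_0,g_0)$. For the pairs $(f-f_0,g)$ and
$(f_0,g-g_0)$, only those $n$ with $|n|+1\ge|I_0|/|I|$ occur in Lemma~\ref{single}. So
$\cE'(I)\lesssim\lambda(|I|/|I_0|)^7$, which is square summable over the scales. This
proves \eqref{locr}.

We finish with the John--Nirenberg argument. Put
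\[
\kappa=\sup_{I_0}\frac1{|I_0|}\sum_{I\in\cC,\ I\subset I_0}\cE(I)^2|I|<\infty,
\]
and let $A=CL^8\lambda^2$ with $C$ large. Given $I_0$, select the maximal dyadic intervals
$J\subset I_0$ for which
\[
\sum_{I\in\cC,\ J\subset I\subset I_0}\cE(I)^2>A .
\]
By \eqref{locr} and Chebyshev's inequality, their total length is at most $|I_0|/2$. The
sum of $\cE(I)^2\one_I$ over the intervals $I\subset I_0$ of $\cC$ that lie in no selected
$J$ is at most $A$ everywhere. Thus $\kappa\le A+\kappa/2$, and $\kappa\le2A$ independently
of $\cC$.
\end{proof}

\section{Estimates for averages over the shifts}

This section shows that averaging over the shifts costs only a power of $L$ more than it
does at a single scale. Let $\cJ\subset\Z$ be finite. For $j\in\cJ$, let $K_j$ be
independent random elements of $Z_N$ with laws $\pi_j$. Write $I_j(x)$ for the dyadic
interval of length $2^j$ containing $x$, and set
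\[
S_K(x)=\Big(\sum_{j\in\cJ}|F_{j,K_j}(x)|^2\Big)^{1/2},\qquad
D_K(x)=\max_{j\in\cJ}D(I_j(x),K_j).
\]

\begin{thm}\label{avg}
Assume \eqref{range} with $p\le1$. Let $1\le\rho\le\min\{2,p_1,p_2\}$ and $\rho>p$.
Suppose that $\Gamma\ge1$ and that
\begin{equation}\label{ss}
\Big\|\Big(\sum_k\pi_j(k)|a(v-k)b(v+k)|^\rho\Big)^{1/\rho}\Big\|_{\ell^p_v(\Z)}
\le\Gamma\|a\|_{\ell^{p_1}}\|b\|_{\ell^{p_2}}
\end{equation}
for all $j\in\cJ$ and all sequences $a,b$. Then
\begin{equation}\label{avgsq}
\big\|(\E S_K^\rho)^{1/\rho}\big\|_p\lesssim L^6\,\Gamma\|f\|_{p_1}\|g\|_{p_2}.
\end{equation}
Moreover, whenever $|c_{j,k}|\le1$,
\begin{equation}\label{avgsum}
\Big\|\sum_{j\in\cJ}\sum_{k}\pi_j(k)c_{j,k}F_{j,k}\Big\|_p
\lesssim L^6\,\Gamma\|f\|_{p_1}\|g\|_{p_2}.
\end{equation}
\end{thm}

The next two lemmas are proved under the hypotheses of the theorem. The first removes the
oscillation, by an argument in the manner of Lenglart's domination inequality \cite{Len}.
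The point is that its stopping time does not depend on $K$.

\begin{lem}\label{dom}
We have
$\big\|(\E S_K^\rho)^{1/\rho}\big\|_p\lesssim L^4\big\|(\E D_K^\rho)^{1/\rho}\big\|_p$.
\end{lem}

\begin{proof}
All dyadic intervals below have length $2^j$ with $j\in\cJ$. For a family $\cC$ of them,
define $S_{K,\cC}(x)$ and $D_{K,\cC}(x)$ by keeping only those $j$ with $I_j(x)\in\cC$. We
first show that, for every value of $K$,
\begin{equation}\label{fixedK}
\int S_{K,\cC}^\rho\lesssim L^{4\rho}\int D_{K,\cC}^\rho .
\end{equation}
Let $\cC_i=\{I\in\cC:2^{i-1}<D(I)\le2^i\}$, and let $U_i$ be the union of its members.
Proposition~\ref{carleson}, applied to the maximal members, gives
$\int S_{K,\cC_i}^2\lesssim L^84^i|U_i|$. By H\"older's inequality,
\[
\int S_{K,\cC_i}^\rho\lesssim L^{4\rho}2^{i\rho}|U_i|
\le L^{4\rho}2^{i\rho}\big|\{D_{K,\cC}>2^{i-1}\}\big| .
\]
Since $\rho\le2$, we have $S_{K,\cC}^\rho\le\sum_iS_{K,\cC_i}^\rho$. Summing in $i$ proves
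\eqref{fixedK}.

Put $X=\E S_K^\rho$ and $Y=\E D_K^\rho$. For $x\in I$, the number
\[
y(I)=\E\max_{j\in\cJ,\ 2^j\ge|I|}D(I_j(x),K_j)^\rho
\]
depends only on $I$, and $y(I)\le Y(x)$. For $t>0$, let $\cC^t=\{I:y(I)\le t\}$. This
family is not random, and it contains the ancestors of its members. Hence
$\E D_{K,\cC^t}^\rho(x)$ equals $y(I)$ for the smallest $I\in\cC^t$ containing $x$, or $0$
if there is none. In either case it is at most $\min\{Y(x),t\}$.

Where $Y\le t$, we have $X=\E S_{K,\cC^t}^\rho$. Taking expectations in \eqref{fixedK} and
using Chebyshev's inequality, we get
\[
\big|\{X>L^{4\rho}t\}\big|\lesssim\big|\{Y>t\}\big|+\frac1t\int\min\{Y,t\}.
\]
Multiply by $t^{\gamma-1}$, where $\gamma=p/\rho<1$, and integrate over $t>0$. Since
\[
\int_0^\infty t^{\gamma-2}\min\{Y,t\}\,dt=\frac{Y^\gamma}{\gamma(1-\gamma)},
\]
we obtain $\int X^\gamma\lesssim L^{4p}\int Y^\gamma$, which is the assertion.
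\end{proof}

The second lemma uses that a local average can be much larger than the average on a distant
ancestor only at few scales.

\begin{lem}\label{pos}
We have
$\big\|(\E D_K^\rho)^{1/\rho}\big\|_p\lesssim L^{1/p}\,\Gamma\|f\|_{p_1}\|g\|_{p_2}$.
\end{lem}

\begin{proof}
Define
\[
a_j(x)=\begin{cases}\alpha(I_j(x))&\text{if }\alpha(I_j(x))>2\alpha(I_{j+L}(x)),\\
0&\text{otherwise,}\end{cases}
\]
and define $b_j$ in the same way from $\beta$. By \eqref{alpha},
\[
a_j(x)^{p_1}\le2\big(\alpha(I_j(x))^{p_1}-\alpha(I_{j+L}(x))^{p_1}\big).
\]
Summing over $j\in\Z$, the right side telescopes to at most $2L\,M_{r_1}f(x)^{p_1}$. As
$r_i<p_i$, the maximal theorem yields
\begin{equation}\label{tel}
\sum_j\|a_j\|_{p_1}^{p_1}\lesssim L\|f\|_{p_1}^{p_1},\qquad
\sum_j\|b_j\|_{p_2}^{p_2}\lesssim L\|g\|_{p_2}^{p_2}.
\end{equation}

Let $k\in Z_N$ and $J=I_{j+L}(x-2^jk)$. Then $x\in3J$, so
$\alpha(J)\le3\alpha(3J)\le3M_{r_1}f(x)$. Consequently,
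\[
\alpha(I_j(x)-2^jk)\le6M_{r_1}f(x)+a_j(x-2^jk).
\]
Multiplying by the analogous bound for $\beta$, we find that
\[
D_K\lesssim M_{r_1}f\,M_{r_2}g+A_K\,M_{r_2}g+B_K\,M_{r_1}f+H_K,
\]
where
\begin{gather*}
A_K(x)^{p_1}=\sum_{j\in\cJ}a_j(x-2^jK_j)^{p_1},\qquad
B_K(x)^{p_2}=\sum_{j\in\cJ}b_j(x+2^jK_j)^{p_2},\\
H_K(x)^\rho=\sum_{j\in\cJ}a_j(x-2^jK_j)^\rho\,b_j(x+2^jK_j)^\rho .
\end{gather*}
Since $\rho\le p_1$, Jensen's inequality and \eqref{tel} give
\[
\big\|(\E A_K^\rho)^{1/\rho}\big\|_{p_1}^{p_1}\le\E\|A_K\|_{p_1}^{p_1}
\lesssim L\|f\|_{p_1}^{p_1},
\]
and similarly for $B_K$. H\"older's inequality now disposes of the first three terms.

The functions $a_j,b_j$ are constant on dyadic intervals of length $2^j$, so \eqref{ss}
applies to them after rescaling. Using $p/\rho<1$, and then H\"older's inequality in $j$
and \eqref{tel}, we conclude that
\[
\big\|(\E H_K^\rho)^{1/\rho}\big\|_p^p
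\le\Gamma^p\sum_j\|a_j\|_{p_1}^p\|b_j\|_{p_2}^p
\lesssim L\,\Gamma^p\|f\|_{p_1}^p\|g\|_{p_2}^p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{avg}]
The two lemmas give \eqref{avgsq}, because $4+1/p<6$. For \eqref{avgsum} we use an
elementary inequality of Hoffmann-J{\o}rgensen type \cite{HJ}.

Fix $x$, and let $W=\sum_jW_j$ with $W_j=c_{j,K_j}F_{j,K_j}(x)$. The sum in
\eqref{avgsum} is $\E W$. The $W_j$ are independent, so symmetrization with random signs
$\varepsilon_j$ gives
\[
\E|W-\E W|\le2\,\E\Big|\sum_j\varepsilon_jW_j\Big|\le2\,\E S_K(x).
\]
With probability at least $1/2$, we therefore have $|W|\ge|\E W|-4\,\E S_K(x)$. It follows
that
\[
|\E W|\le\big(2\,\E|W|^p\big)^{1/p}+4\,\E S_K(x).
\]
Take $L^p$ quasi-norms in $x$. The first term is controlled by Tonelli's theorem and
Theorem~\ref{BDthm}(a), applied to each value of $K$. The second is controlled by
\eqref{avgsq}, as $\rho\ge1$.
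\end{proof}

The hypothesis \eqref{ss} will be checked as follows.

\begin{lem}\label{young}
Let $\rho\le\min\{p_1,p_2\}$, $p<\rho\le2p$, and $1/s=2-\rho/p$. A probability measure
$\pi$ on $Z_N$ satisfies \eqref{ss} with $\Gamma^\rho=CN^{1-1/s}\|\pi\|_{\ell^s}$.
\end{lem}

\begin{proof}
Let $U(v)=\sum_k\pi(k)|a(v-k)b(v+k)|^\rho$, and let $V$ be a block of $N$ consecutive
integers. We have $1/s+\rho/p_1+\rho/p_2=2$. By the inequalities of H\"older and Young,
\[
\|U\|_{\ell^{p/\rho}(V)}\le N^{\rho/p-1}\|U\|_{\ell^1(V)}
\le N^{1-1/s}\|\pi\|_{\ell^s}\|a\|_{\ell^{p_1}(5V)}^\rho\|b\|_{\ell^{p_2}(5V)}^\rho .
\]
Raise this to the power $p/\rho$, sum over a partition of $\Z$ into such blocks, and apply
H\"older's inequality.
\end{proof}

\section{Estimates for H\"ormander multipliers}

We now apply Theorem~\ref{avg} to the decomposition \eqref{dec}. We then show that the
single-scale problem itself obstructs an extension to $p$ near $1/2$.

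\begin{proof}[Proof of Theorem~\ref{main}]
Let $\sigma>1/2$. The case $p\ge1$ is \cite[Theorem~1.10]{BD}, so let $2/3<p<1$. The terms
of \eqref{dec} with $k=0$ are covered by Theorem~\ref{BDthm}(a), with $\psi(\cdot+1)$ in
place of $\psi$ and $k_j=1$.

Fix $N$. By \eqref{dec},
\[
\|\mu_j\|_{\ell^2(Z_N)}\lesssim N^{-\sigma},\qquad
\|\mu_j\|_{\ell^1(Z_N)}\lesssim N^{1/2-\sigma}.
\]
Let $\pi_j$ be the probability measure on $Z_N$ proportional to
$|\mu_j(k)|+N^{-1/2-\sigma}$. The total mass of this weight is comparable to
$N^{1/2-\sigma}$. Hence $\|\pi_j\|_{\ell^2}\lesssim N^{-1/2}$, and
\[
\mu_j(k)=CN^{1/2-\sigma}\pi_j(k)c_{j,k}\quad\text{on }Z_N,\qquad|c_{j,k}|\le1 .
\]
Apply Lemma~\ref{young} with $\rho=1$. Since $p>2/3$, its exponent $s$ is less than $2$,
and so
\[
N^{1-1/s}\|\pi_j\|_{\ell^s}\lesssim N^{1/2}\|\pi_j\|_{\ell^2}\lesssim1 .
\]
Thus \eqref{ss} holds with $\Gamma\lesssim1$, and \eqref{avgsum} gives
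\[
\Big\|\sum_{j\in\cJ}\sum_{k\in Z_N}\mu_j(k)F_{j,k}\Big\|_p
\lesssim L^6N^{1/2-\sigma}\|f\|_{p_1}\|g\|_{p_2}.
\]
The $p$th powers of these bounds are summable over $N=1,2,4,\dots$, which proves
\eqref{hor}.

For the converse, let $m\in C_c^\infty((8,9))$. Test $T_m$ on
$f(x)=e(\zeta x)\phi(\delta x)$ and $g(x)=\phi(\delta x)$, with $\phi$ a fixed nonzero
Schwartz function. Letting $\delta\to0$, we see from Fatou's lemma that the operator norm
is at least $c|m(\zeta)|$. For these symbols $\|m\|_{(\sigma)}\lesssim\|m\|_{H^\sigma}$,
and the $H^\sigma$ norm does not control $\|m\|_\infty$ when $\sigma\le1/2$.
\end{proof}

The next construction uses Ruzsa's example for the sum-difference problem; see \cite{KT}.

\begin{proof}[Proof of Theorem~\ref{neg}]
The asserted lower bound is less than $1$, so we may assume $\sigma\le1$. Let $n$ be a
multiple of $3$ and $N=3^n$. Consider the integers $\sum_{i\in U}3^i$ with
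$U\subset\{0,\dots,n-1\}$. Let $\mathcal A$ consist of those with $|U|=n/3$, and
$\mathcal Y$ of those with $|U|=2n/3$. Let $\mathcal X$ be the set of differences $b-a$,
where $a,b\in\mathcal A$ have disjoint digit sets. For such a pair, $a+b\in\mathcal Y$. By
uniqueness of balanced ternary expansions,
\[
|\mathcal A|=|\mathcal Y|=\binom n{n/3}\le N^h,\qquad
|\mathcal X|=\frac{n!}{((n/3)!)^3}\ge\frac N{(n+1)^2}.
\]

Take a nonzero, real, even $\phi\in C_c^\infty((-1/10,1/10))$, and let
$\vartheta=-(\phi^2)''$. Set
\[
f=\sum_{a\in\mathcal A}\phi(\cdot+2a),\quad g=\sum_{b\in\mathcal A}\phi(\cdot-2b),\quad
K=\sum_{y\in\mathcal Y}\vartheta(\cdot-y),\quad m=\widehat K .
\]
For $x\in\Z$ and $|z|\le1/10$, we have
\[
T_m(f,g)(x+z)=\nu(x)\int\vartheta(u)\phi(z-u)\phi(z+u)\,du,
\]
where $\nu(x)$ counts the $y\in\mathcal Y$ with $x-y\in-2\mathcal A$ and
$x+y\in2\mathcal A$. Here $2\mathcal A=\{2a:a\in\mathcal A\}$. The integral is continuous in
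$z$, and at $z=0$ it equals $\int|(\phi^2)'|^2>0$. Taking $y=a+b$ shows that $\nu\ge1$ on
$\mathcal X$. Hence
\[
\|T_m(f,g)\|_p\gtrsim|\mathcal X|^{1/p},\qquad\|f\|_{p_1}\|g\|_{p_2}\lesssim N^{h/p}.
\]

Next, $m=\widehat\vartheta P$ with $P(\zeta)=\sum_{y\in\mathcal Y}e(-y\zeta)$. Since
$\widehat\vartheta(0)=0$, on $\operatorname{supp}\chi$ we have
\[
|\widehat\vartheta(t\zeta)|+t|\widehat\vartheta'(t\zeta)|\lesssim\min\{t,t^{-10}\}.
\]
By periodicity and Parseval's identity, for $i=0,1$,
\[
\|P^{(i)}(t\,\cdot)\|_{L^2(\operatorname{supp}\chi)}
\lesssim(1+t^{-1/2})N^i|\mathcal Y|^{1/2}.
\]
So $\|m(t\,\cdot)\chi\|_{H^i}\lesssim N^{i+h/2}$ for $i=0,1$, uniformly in $t$.
Interpolation gives $\|m\|_{(\sigma)}\lesssim N^{\sigma+h/2}$. Now \eqref{hor} implies
\[
N^{1/p}(n+1)^{-2/p}\lesssim N^{\sigma+h/2+h/p},
\]
and we let $n\to\infty$.
\end{proof}

\section{Short variation estimates for the bilinear averages}

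In this last section we deduce Theorem~\ref{short} from \eqref{avgsq}, with uniformly
distributed shifts. As $V_q$ decreases in $q$, we may assume that
\[
1<q\le\min\{p_1,p_2,2p\}\ \text{ if }p\le1,\qquad 1<q\le\min\{2,p\}\ \text{ if }p>1 .
\]
Let $Z_1'=Z_1\cup\{0\}$ and $Z_N'=Z_N$ for $N\ge2$, and put
\[
W_{i,N}=\Big(\frac1N\sum_{k\in Z_N'}|F_{i,k}|^q\Big)^{1/q}.
\]

\begin{lem}\label{rows}
We have
$\big\|(\sum_{i\in\Z}W_{i,N}^2)^{1/2}\big\|_p\lesssim L^6\|f\|_{p_1}\|g\|_{p_2}$.
\end{lem}

\begin{proof}
Theorem~\ref{BDthm}(a) and Khintchine's inequality give
$\|S_K\|_p\lesssim L^4\|f\|_{p_1}\|g\|_{p_2}$ for each value of $K$. Applied to
$\psi(\cdot+1)$, this handles the term $k=0$.

For the other terms, restrict $i$ to a finite set $\cJ$ and let each $K_i$ be uniform on
$Z_N$. Since $q\le2$, Minkowski's inequality gives
\[
\Big(\sum_{i\in\cJ}\big(\E|F_{i,K_i}|^q\big)^{2/q}\Big)^{1/2}\le(\E S_K^q)^{1/q}.
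\]
If $p>1$, then $q\le p$, and the $L^p$ norm of the right side is at most
$(\E\|S_K\|_p^p)^{1/p}$. If $p\le1$, Lemma~\ref{young} with $\rho=q$ gives \eqref{ss} with
$\Gamma\lesssim1$, and we use \eqref{avgsq}. Monotone convergence removes the restriction
on $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{short}]
The symbol of $A_t$ is $(1-e(-t\zeta))/(2\pi it\zeta)$. Multiply it by
$\varphi(2^i\zeta)$, and call the resulting operator $A_t^i$. We use the partition of unity
from Section~1. Exchanging $f$ and $g$ replaces $t$ by $-t$, and a dilation by at most $2$
moves a dyadic range of $t$ into two adjacent ones. It therefore suffices to bound
\[
\Big(\sum_j\Big(\sum_iV_q\big(t\mapsto A^i_t;\pm[2^j,2^{j+2}]\big)\Big)^2\Big)^{1/2}
\]
in $L^p$, for each choice of sign.

Form $F_{i,k}$ with $\widehat\psi(\zeta)=\varphi(\zeta)/(2\pi i\zeta)$. Fix $x$, and define
$u_i(s)$ by the formula for $F_{i,k}(x)$ with a real number $s$ in place of $k$. Comparing
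symbols, we see that
\[
A_t^i=\frac{u_i(0)-u_i(s)}s,\qquad s=2^{-i}t .
\]
Let $\phi$ be a Schwartz function with $\operatorname{supp}\widehat\phi\subset[8,9]$ and
$\widehat\phi=1$ on $\operatorname{supp}\varphi$. Poisson summation gives
$e(-s\zeta)=\sum_k\phi(k-s)e(-k\zeta)$ on $\operatorname{supp}\varphi$. Thus
$u_i(s)=\sum_k\phi(k-s)F_{i,k}$, and for $n\in\Z$,
\begin{equation}\label{samp}
\sup_{[n,n+1]}\big(|u_i|+|u_i'|+|u_i''|\big)\lesssim\sum_k(1+|k-n|)^{-20}|F_{i,k}| .
\end{equation}
Let $R=2^{j-i}$, so that $s$ ranges over $\Omega=\pm[R,4R]$.

Suppose that $R\ge1$, and cut $\Omega$ into unit intervals $\Delta$. For $v\in C^1(\Omega)$,
\[
V_q(v;\Omega)^q\lesssim\sum_\Delta\sup_\Delta(|v|+|v'|)^q .
\]
Indeed, the increments within one $\Delta$ sum to at most $\sup_\Delta|v'|$, and each
$\Delta$ contains endpoints of at most two other increments. Apply this to $v(s)=u_i(s)/s$,
and use \eqref{samp} and H\"older's inequality. The function $u_i(0)/s$ has total variation
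at most $|F_{i,0}|/R$. We obtain
\begin{align*}
V_q\big(t\mapsto A_t^i;\pm[2^j,2^{j+2}]\big)
&\lesssim\frac1R\Big(\sum_k(1+|k|/R)^{-10}|F_{i,k}|^q\Big)^{1/q}\\
&\lesssim\sum_NN^{1/q-1}\,\frac NR\Big(1+\frac NR\Big)^{-5}W_{i,N}.
\end{align*}

Suppose that $R<1$. Then $A_t^i=-\int_0^1u_i'(\tau s)\,d\tau$, so \eqref{samp} gives
\[
V_q\big(t\mapsto A_t^i;\pm[2^j,2^{j+2}]\big)\lesssim R\sup_{[-2,2]}|u_i''|
\lesssim R\sum_NN^{-5}W_{i,N}.
\]

For fixed $N$, the coefficients of $W_{i,N}$ in these two bounds depend only on $j-i$, and
their sum over $j-i$ is $O(N^{1/q-1})$. By Minkowski's inequality in $\ell^2$, the quantity
to be estimated is pointwise at most a constant times
\[
\sum_NN^{1/q-1}\Big(\sum_iW_{i,N}^2\Big)^{1/2}.
\]
Since $q>1$, Lemma~\ref{rows} and the $\min\{1,p\}$-triangle inequality give the required
bound.

Finally, let $q=1$. Take $g\in C_c^\infty(\R)$ equal to $1$ on $[-2,2]$, and let
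$f(x)=e(\lambda x)g(x)$ with $\lambda$ large. For $|x|\le1$ and $1/\lambda\le t\le1$, we have
\[
A_t(f,g)(x)=e(\lambda x)\frac{1-e(-\lambda t)}{2\pi i\lambda t},\qquad
|\partial_tA_t(f,g)(x)|\gtrsim\frac1t .
\]
The left side in Theorem~\ref{short} is then at least $c(\log\lambda)^{1/2}$, while the
right side does not depend on $\lambda$.
\end{proof}

\end{document}
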